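\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\smallskip\noindent}

\begin{document}
\title{On convergence and non-convergence of 2d flows\\ with finitely many undamped frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi, Hu and \v Sver\'ak conjectured that every solution of the 2d Navier--Stokes equation with viscosity removed from finitely many Fourier modes converges to a steady state. We disprove this on the square torus, and show that it holds on a flat torus exactly when the period lattice contains no pair of non-zero orthogonal vectors.
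\end{abstract}

\section{Introduction}

The question behind this paper is whether a two-dimensional flow has to settle down when viscosity acts on all but finitely many of its Fourier modes. Let $\R^2/\Gamma$ be a flat torus and let $\Gamma^*=\{k:\ k\cdot\Gamma\subset2\pi\Z\}$ be its lattice of frequencies. The square torus is the case $\Gamma^*=\Z^2$. Throughout, $K=-K$ is a finite subset of $\Gamma^*\setminus\{0\}$, and $Y$ is the Fourier multiplier equal to $0$ on $K$ and to $-|k|^2$ elsewhere. For $\nu>0$ we study
\begin{equation}\label{NS}
u_t+u\cdot\nabla u+\nabla p=\nu Yu,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0\in L^2 .
\end{equation}
A non-zero mean velocity only makes the solution travel at a constant speed, so we always assume $\int u_0=0$.

This problem was introduced, on the square torus, by Elgindi, Hu and \v Sver\'ak \cite{EHS}. They proved that the $\om$-limit set of any solution is a connected set of steady Euler flows with Fourier support in $K$ and with a common energy and enstrophy \cite[Theorem 3.1]{EHS}. They obtained convergence to a single flow under two additional hypotheses: $K$ is \emph{degenerate}, meaning that it lies on a line through the origin or on a circle centered there, and the limiting enstrophy is small. In \cite[Remark 3.1]{EHS} they conjectured that the limit set is always a single point.

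Their rigidity theorem for Euler flows with finitely many modes has since found counterparts in \cite{KY,LLZ}. Partial damping has been studied for randomly split Galerkin systems in \cite{HM}, and the instability of flows supported on one circle of frequencies is central to the recent work \cite{HS,LLS} on stochastic forcing. As far as we know, the convergence question has remained open. Our results are as follows.

\smallskip\noindent
(i) {\it No circle centered at the origin contains more than two points of $K$}\\
Then every solution, of any size, converges to a shear flow (Theorem~\ref{conv}). Every solution also converges if $K=\{\pm k,\pm l\}$, $|k|=|l|$, and the lines $\R k$, $\R l$ meet at an angle of at least $60^\circ$.

\smallskip\noindent
(ii) {\it Four points on a circle, at a small angle}\\
Here the conjecture fails (Theorem~\ref{four}). For example, for $K=\{\pm k,\pm l\}$ with $k=(3,2)$, $l=(2,3)$, and any $\nu>0$, there is a smooth solution whose stream function satisfies
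\begin{equation}\label{drift}
\psi(x,t)-c_1\cos(k\cdot x+\gamma_1\log t)-c_2\cos(l\cdot x+\gamma_2\log t)\longrightarrow0\quad\text{in }C^\infty
\end{equation}
as $t\to\infty$, with $c_1c_2\gamma_1\gamma_2\ne0$ and $\gamma_1/\gamma_2$ irrational. Its limit set is a two-dimensional torus. On the square torus such solutions exist for every $K$ which consists of at least $14$ points of one circle.

\smallskip\noindent
(iii) {\it Small solutions}\\
For $K=\{\pm(2,1),\pm(1,2),\pm(3,0)\}$ there are arbitrarily small solutions which do not converge (Theorem~\ref{six}).

\smallskip
By (ii) and (iii), neither of the two hypotheses in \cite{EHS} can simply be omitted. From (i) and (ii) we obtain a complete list of the tori on which the conjecture is true (Corollary~\ref{tori}): {\sl all solutions converge for all finite $K$ if and only if $\Gamma$ contains no pair of non-zero orthogonal vectors.} This includes almost every flat torus, and no rectangular one.

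The energy identities put the damped part of a solution in $L^2$ in time, while the undamped part can move at a speed proportional to the damped part. We construct solutions whose damped part decays like $1/t$ along a neutral mode which is odd under $x\to-x$. Three of the ingredients are known in other settings. Drift caused by an odd mode is familiar from pattern formation \cite{CGG}. Dividing a vector field by the distance to a manifold of equilibria is a basic device in bifurcation without parameters \cite{FL}. The use of continued fractions for a sinusoidal shear flow goes back to Meshalkin and Sinai \cite{MS}.

\section{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm, $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, and $b(f,g)=-\{\Delta^{-1}f,g\}$. The word ``support'' always refers to Fourier support. The vorticity $\om=\Delta\psi$ satisfies
\begin{equation}\label{vort}
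\om_t=b(\om,\om)+\nu Y\om .
\end{equation}
For $e_k=e^{ik\cdot x}$ we have
\begin{equation}\label{symbol}
b(e_k,e_l)+b(e_l,e_k)=-(k_1l_2-k_2l_1)\big(|k|^{-2}-|l|^{-2}\big)e_{k+l}.
\end{equation}
Since $b$ is a divergence, we also have
\begin{equation}\label{coef}
|\widehat{b(f,g)}(m)|\le C|m|\,\|f\|\,\|g\| .
\end{equation}
We split $\om=\om_K+\om_D$ into its undamped and damped parts, and denote by $\Omega$ the set of limit points of $\om(t)$ as $t\to\infty$.

\begin{proposition}[{\cite[Theorem 3.1 and its proof]{EHS}}]\label{basic}
Problem \eqref{NS} has a unique global solution in the energy class, and it is smooth for $t>0$. For $t\ge1$ both $\om(t)$ and $\om_t(t)$ are bounded in $C^\infty$, and
\begin{equation}\label{diss}
\int_1^\infty\|\nabla\om_D\|^2\,dt<\infty .
\end{equation}
Each $z\in\Omega$ is the initial vorticity of an Euler solution which is supported in $K$ for all $t\ge0$.
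\end{proposition}

This part of \cite{EHS} uses only the energy and enstrophy identities and the usual 2d regularity estimates, so it holds on every flat torus. It implies that $\om_D(t)\to0$, and that convergence of $\om(t)$ in $L^2$ is equivalent to convergence in $C^\infty$.

We use the center manifold theorem in the following form \cite[Chapter 2]{HI}. Let $X^j=\R^2\times H^j$, where $H^j$ is a Sobolev space of periodic functions with prescribed support. Consider $\dot w=\mathcal Aw+\mathcal N(w)$, where $\mathcal A$ generates an analytic semigroup on $X^0$ and has domain $X^2$, and $\mathcal N\colon X^2\to X^1$ is smooth near $0$ and vanishes there to second order. Then there is a locally invariant manifold in $X^2$, of any prescribed finite smoothness, which contains all equilibria near $0$ and is tangent at $0$ to the spectral subspace of $\mathcal A$ for the imaginary axis. If the equation commutes with a linear isometric involution, the manifold can be chosen invariant under it.

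Finally, we record how to solve a tridiagonal system.

\begin{lemma}\label{chain}
Let $0\le\alpha\le2$ and $d_i\ge4$ for $i\ge i_0$. Let $\Phi_i\ge4$ be the continued fractions defined by $\Phi_i=d_i+\alpha^2/\Phi_{i+1}$. Given $f\in\ell^2$ and $y_{i_0-1}$, the system
\[
d_iy_i+\alpha(y_{i+1}-y_{i-1})=f_i,\qquad i\ge i_0,
\]
has exactly one solution in $\ell^2$. It is given by
\[
y_i=\frac{\tilde f_i+\alpha y_{i-1}}{\Phi_i},\qquad\text{where }\tilde f\in\ell^2\text{ solves}\quad \tilde f_i=f_i-\frac{\alpha\tilde f_{i+1}}{\Phi_{i+1}} .
\]
If $f$ is positive and non-increasing, then $0<\tilde f_i\le f_i$.
\end{lemma}

\begin{proof}
The recursion for $\Phi$ is a contraction, so $\Phi_i$ is well defined and continuous in $\alpha$. As $\alpha/\Phi_i\le1/2$, the other two recursions define $\ell^2$ sequences, and substitution shows that $y$ is a solution. The difference $y$ of two solutions satisfies $\sum d_i|y_i|^2=0$. For the last claim, expand $\tilde f_i$ as an alternating series.
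\end{proof}

The substitution $y_i\to(-1)^iy_{-i}$ preserves the form of the system. Hence the lemma also applies to chains which are infinite to the left.

\section{Convergence to a steady state}

\begin{theorem}\label{conv}
Assume one of the following.
\begin{itemize}
\item[(a)] If $k,l\in K$ and $|k|=|l|$, then $l=\pm k$.
\item[(b)] $K=\{\pm k,\pm l\}$, where $|k|=|l|$ and $|k\cdot l|\le|k|^2/2$.
\end{itemize}
Then every solution of \eqref{NS} converges in $C^\infty$ to a steady Euler flow supported in $K$. In case (a) the limit is supported on a line through the origin.
\end{theorem}

We deduce this from two criteria, each of which involves only one point of $\Omega$.

\begin{proposition}\label{shear}
Let $K$ be any finite symmetric set. Suppose that $0\ne z\in\Omega$ is supported on a line through the origin, and let $\bar k$ be a longest vector in its support. If $\pm\bar k$ are the only points of $K$ of length $|\bar k|$, then $\om(t)\to z$.
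\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto the frequencies in $\R\bar k$, and put $\bar\om=\Pi\om$, $w=\om-\bar\om$. Then
\begin{align}
\bar\om_t&=\nu Y\bar\om+\Pi b(w,w),\label{bar}\\
w_t&=\nu Yw+b(\bar\om,w)+b(w,\bar\om)+(1-\Pi)b(w,w).\label{weq}
\end{align}
The forcing in \eqref{bar} is quadratic in $w$, so we want to show that $w$ is square integrable in time. The difficulty is that $w$ may contain undamped modes.

\step{Step 1}
We claim that there are $\ve,C>0$ such that
\begin{equation}\label{obs}
\int_t^{t+1}\|w\|^2\le C\int_t^{t+1}\|\om_D\|^2\qquad\text{for all }t\in J:=\{t\ge1:\ \|\om(t)-z\|\le\ve\}.
\end{equation}
Otherwise there are $t_n\ge1$ with $\om(t_n)\to z$ such that the functions $w(t_n+\cdot)$, normalized to have norm one in $L^2(0,1;L^2)$, have damped parts tending to zero in that space. Call the normalized functions $W_n$. Since $z$ is a steady solution of \eqref{vort}, Gronwall's inequality gives $\om(t_n+\cdot)\to z$ in $C([0,1];L^2)$.

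By \eqref{weq} and \eqref{coef}, each Fourier coefficient of $W_n$ is bounded in $H^1(0,1)$. As $K$ is finite, a subsequence of $W_n$ converges strongly in $L^2(0,1;L^2)$. The limit $W$ is non-zero, is supported in $K\setminus\R\bar k$, and satisfies
\[
W_t=b(z,W)+b(W,z)
\]
at every frequency, in the sense of distributions in $t$.

Among the frequencies with $\hat W(m,\cdot)\not\equiv0$, choose one which maximizes $m\cdot\bar k$. At the frequency $m+\bar k$ the left side vanishes, and only the pair $m,\bar k$ contributes to the right side. These vectors are not parallel and have different lengths, so by \eqref{symbol} their contribution is not zero. This contradiction proves \eqref{obs}.

\step{Step 2}
The function $\|w(t)\|$ is Lipschitz, so \eqref{obs} and \eqref{diss} show that $w(t)\to0$ as $t\to\infty$ in $J$. If $[t_0,t]\subset J$, we sum \eqref{obs} over unit intervals and use \eqref{coef} in the undamped part of \eqref{bar}. This gives
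\[
\|\om(t)-z\|\le\|\om(t_0)-z\|+C\int_{t_0}^\infty\|\om_D\|^2+\|w(t)\|+\|\om_D(t)\| .
\]
Let $0<\ve'<\ve$. Since $z\in\Omega$, we can choose $t_0$ so that the right side is less than $\ve'$ for all $t\in J$ with $t\ge t_0$. By continuity $[t_0,\infty)\subset J$, and $\|\om(t)-z\|<\ve'$ on this interval.
\end{proof}

\begin{proposition}\label{circle}
Let $K$ lie on a circle centered at the origin, and let $\Lambda$ be the group generated by $K$. Let $P$ be the projection onto the frequencies in $\Lambda\setminus(K\cup\{0\})$. If for some $z\in\Omega$ the operator
\[
\mathcal A_zw=\nu\Delta w+P\big(b(z,w)+b(w,z)\big)
\]
is injective on $PH^2$, then $\om(t)\to z$.
\end{proposition}

\begin{proof}
Put $w=P\om$ and $F_yw=(b(y,w)+b(w,y))_K$. We have $b(\om_K,\om_K)=0$, and interaction with $\om_K$ preserves the cosets of $\Lambda$. Hence
\[
\partial_t\om_K=F_{\om_K}w+b(\om_D,\om_D)_K,\qquad w_t=\mathcal A_{\om_K}w+Pb(\om_D,\om_D),
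\]
where $\|b(\om_D,\om_D)\|\le C\|\nabla\om_D\|^2$. The operator $\mathcal A_z\colon PH^2\to PL^2$ is Fredholm of index zero. Therefore $\mathcal A_y^{-1}$ exists and is smooth in $y$ near $z$. While $\om$ is close to $z$,
\[
\Big\|\frac d{dt}\big(\om_K-F_{\om_K}\mathcal A_{\om_K}^{-1}w\big)\Big\|\le C\|\nabla\om_D\|^2 .
\]
The right side is integrable and $\om_D\to0$. We conclude by the continuity argument of Step 2 above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
(a) Let $z\in\Omega$. We check that $z$ is supported on a line, by a simple case of the convex hull argument of \cite[Section 5]{EHS}. The coefficients of the Euler solution in Proposition~\ref{basic} solve a polynomial ODE, so they are analytic in time. Let $S$ be the set of frequencies whose coefficients do not vanish identically.

If $S$ is not contained in a line, its convex hull is a polygon with $0$ in its interior. Take a vertex $k$, and let $l$ be the next point of $S$ along an adjacent edge. Then $k+l\notin S$, and no other pair in $S$ has this sum. The vectors $k,l$ are not parallel, so $|k|\ne|l|$. By \eqref{symbol}, Euler's equation fails at the frequency $k+l$, a contradiction.

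If $z\ne0$, Proposition~\ref{shear} applies. If $z=0$, convergence follows because the enstrophy is non-increasing.

(b) Let $\lambda=|k|^2$. Every non-zero $m=jk+nl$ satisfies $|m|^2\ge\lambda(j^2+n^2-|jn|)\ge\lambda$. Suppose $\mathcal A_zw=0$, and put $q=w+\lambda\Delta^{-1}w$. Then $b(z,w)+b(w,z)=b(z,q)$, which is orthogonal to $q$. Pairing the equation with $q$ gives $\sum(|m|^2-\lambda)|\hat w(m)|^2=0$. Thus $q=0$, and the equation reduces to $\Delta w=0$. So $w=0$, and Proposition~\ref{circle} applies.
\end{proof}

\section{Drift along the translates of a steady state}\label{secdrift}

Let $k,l\in K$ have the same length, and put
\begin{equation}\label{sdef}
s=|k-l|^2/|k|^2 .
\end{equation}
In this section we assume that $0<s<1$ and that $1/s$ is not the square of an integer. We look for solutions which are $2\pi$-periodic functions of $\xi=k\cdot x$ and $\eta=-l\cdot x$. The site $(j,n)\in\Z^2$ stands for the frequency $jk-nl$, and $q_{j,n}$ is the coefficient of $e^{i(j\xi+n\eta)}$ in $q$. We identify functions with their sequences of coefficients.

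The symbol of $-\Delta/|k|^2$ is
\[
N_{j,n}=(j-n)^2+sjn .
\]
It equals $1$ only on $S=\{\pm(1,0),\pm(0,1)\}$, and it is less than $1$ only at the diagonal sites $(n,n)$ with $sn^2<1$. Let $Z=\Z^2\setminus(S\cup\{0\})$, and let $P$ be the projection onto $Z$. On $Z$ we define the multipliers
\[
R=\frac1{N-1},\qquad M=\frac N{N-1},\qquad
D=\begin{cases}N^2/(N-1)&\text{at damped sites,}\\0&\text{at undamped sites.}\end{cases}
\]
Note that $D\ge4$ at every damped site with $N>1$.

From now on brackets and gradients are taken in $(\xi,\eta)$. After multiplying $t$ by $\nu|k|^2$ and $\psi$ by a non-zero constant, \eqref{vort} becomes
\[
N\psi_t+\{\psi,(N-1)\psi\}=-N^2\psi_D .
\]
We write $\psi$ in a moving frame, as
\begin{equation}\label{frame}
\psi=(z_a+Rq)(\xi+\theta_1,\eta+\theta_2),\qquad z_a=2A\cos\xi+2B\cos\eta,\qquad a=(A,B),
\end{equation}
with $q$ real and supported in $Z$. We have $P\{z_a,q\}=AUq+BVq$, where for $(j,n)\in Z$
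\[
(Uq)_{j,n}=n(q_{j+1,n}-q_{j-1,n}),\qquad (Vq)_{j,n}=j(q_{j,n-1}-q_{j,n+1}).
\]
Set
\[
L_a=D+AU+BV,\qquad \LL_a=-M^{-1}L_a .
\]
The equation for $\psi$ is then the system
\begin{equation}\label{sys}
\begin{aligned}
\dot A+iA\dot\theta_1&=B(q_{1,1}-q_{1,-1})-\{Rq,q\}_{1,0},\\
\dot B+iB\dot\theta_2&=A(q_{-1,1}-q_{1,1})-\{Rq,q\}_{0,1},\\
\dot q&=\LL_aq-\dot\theta\cdot\nabla q-M^{-1}P\{Rq,q\}.
\end{aligned}
\end{equation}
When $AB\ne0$, the first two lines determine $\dot a$ and $\dot\theta$. We obtain a closed system for $(a,q)$, in which every point $(a,0)$ is an equilibrium. The operator $\LL_a$ is a first order perturbation of $-N$, so it generates an analytic semigroup and has compact resolvent.

Let $(\sigma q)_m=q_{-m}$ be the reflection in the origin. The operators $U$, $V$, $\LL_a$ commute with $\sigma$, and \eqref{sys} is invariant under $(a,q,\theta)\to(a,\sigma q,-\theta)$. We call $q$ even if $\sigma q=q$ and odd if $\sigma q=-q$.

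\begin{proposition}\label{slow}
Let $a_*=(A,B)$ with $AB\ne0$. Assume that the spectrum of $\LL_{a_*}$ meets the imaginary axis only in an algebraically simple eigenvalue $0$, whose eigenvector is an odd real sequence $p^-$. Let $\mu_-(a)$ be the continuation of this eigenvalue, and let $\varphi$ be the real function with coefficients $-ip^-$. Put
\begin{equation}\label{vdef}
v=\Big(-\frac BA\,(p^-_{1,1}+p^-_{-1,1}),\ \frac AB\,(p^-_{1,1}-p^-_{-1,1})\Big).
\end{equation}
Let $\chi$ be the even solution of
\begin{equation}\label{chi}
\LL_{a_*}\chi=v\cdot\nabla\varphi+M^{-1}P\{R\varphi,\varphi\},
\end{equation}
and define
\[
\beta=(\chi_{1,1}-\chi_{-1,1})(B,-A)-\big(\{R\varphi,\varphi\}_{1,0},\{R\varphi,\varphi\}_{0,1}\big),\qquad c=\beta\cdot\nabla\mu_-(a_*).
\]
If $c>0$, then \eqref{sys} has a solution on $[0,\infty)$ with
\[
a(t)\to a_*,\qquad \|q(t)\|_{H^2}=O(1/t),\qquad \theta(t)=c^{-1/2}\,v\log t+o(1).
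\]
\end{proposition}

\begin{proof}
The right side of \eqref{chi} is even and $\LL_{a_*}$ is invertible on even functions, so $\chi$ is well defined. For $q=\varphi$, the linear terms in the first two lines of \eqref{sys} are imaginary. They give $\dot a=0$ and $\dot\theta=v$. Thus the center subspace at $(a_*,0)$ is $\R^2\times\R\varphi$.

Take a $\sigma$-invariant center manifold of class $C^6$. Write it as $q=H(a,\zeta)$, where $\zeta\varphi$ is the spectral projection of $q$ onto $\ker\LL_{a_*}$. Then $H(a,0)=0$ and $H(a,-\zeta)=\sigma H(a,\zeta)$. Hence
\[
H=\zeta H_1(a)+\zeta^2H_2(a)+O(\zeta^3),
\]
with $H_1$ odd, $H_2$ even and $H_1(a_*)=\varphi$. The reduced equations have the form
\begin{equation}\label{red}
\dot\zeta=\zeta\,\tilde\mu(a,\zeta),\qquad \dot a=\zeta^2\tilde\beta(a,\zeta),
\end{equation}
where $\tilde\mu$ and $\tilde\beta$ are even in $\zeta$.

Substitute $q=H$ into the last line of \eqref{sys}. The terms of order $\zeta$ give $\LL_aH_1=\tilde\mu(a,0)H_1$, so $\tilde\mu(a,0)=\mu_-(a)$. At $a=a_*$ we have $\dot q=O(\zeta^3)$, so the terms of order $\zeta^2$ give $H_2(a_*)=\chi$. The real parts of the first two lines now give $\tilde\beta(a_*,0)=\beta$.

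Divide the vector field \eqref{red} by $\zeta$. The new field $(\tilde\mu,\zeta\tilde\beta)$ vanishes at $\zeta=0$, $a=a_*$, and its linearization there has the eigenvalues $0$ and $\pm\sqrt c$. The eigenvector for $-\sqrt c$ is $(1,-\beta/\sqrt c)$. Its stable manifold is therefore a $C^2$ curve $a=a(\zeta)$. This curve is also invariant for \eqref{red}, and on it
\[
\dot\zeta=-\sqrt c\,\zeta^2+O(\zeta^3).
\]
For small $\zeta(0)>0$ the solution stays on the curve, and $\zeta(t)=(\sqrt c\,t)^{-1}+O(t^{-2}\log t)$. Finally $\dot\theta=v\zeta+O(\zeta^2)$. Integrating, with a suitable choice of $\theta(0)$, gives the result.
\end{proof}

By \eqref{frame} and Proposition~\ref{basic}, the corresponding solution of \eqref{NS} is smooth for $t>0$. After a shift in time and a translation in space it is smooth for $t\ge0$ and satisfies \eqref{drift}, with $c_1c_2\ne0$ and $(\gamma_1,\gamma_2)=c^{-1/2}(v_1,-v_2)$.

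To verify $c>0$ we work near a point $a^0$ at which an even and an odd mode are neutral simultaneously. There $\chi$ is large, and its sign is decided by the way in which the two eigenvalues separate.

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\ell^2(Z)$, and let $T$ be the multiplier $(-1)^{j+n}$. The operators $U,V$ are antisymmetric and anticommute with $T$. Hence $TU$ and $TV$ are symmetric, and $TL_a$ is self-adjoint. Put $\GG=(TL_{a^0})^{-1}T$, where the inverse is taken on the orthogonal complement of the kernel and is extended by zero on the kernel.

\begin{lemma}\label{split}
Suppose that $\LL_{a^0}$ has no non-zero imaginary eigenvalue, that its kernel is spanned by two real sequences $p$ and $\sigma p$ with disjoint supports, and that $\langle Tp,Mp\rangle<0$. For $a$ near $a^0$ put
\[
E=L_a-L_{a^0},\qquad \mathcal S=\sum_{r\ge0}(-1)^rE(\GG E)^r,\qquad h=\langle Tp,\mathcal Sp\rangle,\qquad \tau=\langle T\sigma p,\mathcal Sp\rangle .
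\]
On each of the even and odd subspaces, the spectrum of $\LL_a$ near the imaginary axis consists of one simple real eigenvalue, denoted by $\mu_+(a)$ and $\mu_-(a)$ respectively. These eigenvalues and their real eigenvectors $p^\pm(a)$ are analytic in $a$, with $p^\pm(a^0)=p\pm\sigma p$. Moreover,
\[
\mu_\pm=\rho_\pm\,(h\pm\tau)
\]
for some positive analytic functions $\rho_\pm$.
\end{lemma}

\begin{proof}
The range of $L_{a^0}$ is orthogonal to $Tp$, so it does not contain $M(p\pm\sigma p)$. Thus $0$ is algebraically simple on each of the two subspaces, and analytic perturbation theory gives $\mu_\pm$ and $p^\pm$.

Put $E_\mu=E+\mu M$. Since $\GG$ gains two derivatives, $\GG E_\mu$ is small on $H^2$ for $(a,\mu)$ near $(a^0,0)$. The Lyapunov--Schmidt reduction of $(L_{a^0}+E_\mu)q=0$ on the even or odd subspace is
\[
F_\pm(a,\mu):=\big\langle Tp,\,E_\mu(1+\GG E_\mu)^{-1}(p\pm\sigma p)\big\rangle=0 .
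\]
Here $F_\pm(a,0)=h\pm\tau$ and $\partial_\mu F_\pm(a^0,0)=\langle Tp,Mp\rangle<0$. The claim follows, with $-1/\rho_\pm=\int_0^1\partial_\mu F_\pm(a,t\mu_\pm)\,dt$.
\end{proof}

Consider a point $a$ near $a^0$ with $AB\ne0$ and $h=\tau\ne0$. The spectral assumption of Proposition~\ref{slow} holds there. With the notation $\partial_\vartheta=A\partial_B-B\partial_A$, we have
\begin{equation}\label{cform}
\mu_+=2\rho_+\tau,\qquad c=-\rho_-\,(\chi_{1,1}-\chi_{-1,1})\,\partial_\vartheta(h-\tau)+O(1),
\end{equation}
where the $O(1)$ term is uniform as $a\to a^0$.

\section{Four undamped frequencies}

\begin{theorem}\label{four}
Let $k\ne l$ be points of $K$ of the same length, with $K\cap(\Z k+\Z l)=\{\pm k,\pm l\}$. Assume that the number $s$ in \eqref{sdef} is at most $1/5$ and that $1/s$ is not the square of an integer. Then for every $\nu>0$ problem \eqref{NS} has a smooth solution which satisfies \eqref{drift} with $c_1c_2\gamma_1\gamma_2\ne0$ and $\gamma_1/\gamma_2$ irrational. Its $\om$-limit set is the two-dimensional torus formed by all translates of the flow with stream function $c_1\cos(k\cdot x)+c_2\cos(l\cdot x)$.
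\end{theorem}

\begin{proof}
All sites of $Z$ are now damped, so $D=M+N$. We apply Lemma~\ref{split} at a point $a^0=(A_0,0)$.

\step{Step 1. A neutral shear flow}
The operator $D+AU$ splits into blocks: the rows with $|n|\ge2$, the right ($j\ge1$) and left ($j\le-1$) halves of the rows $n=\pm1$, and the single sites of row $0$. Since $U$ is antisymmetric, a block on which $D>0$ has no kernel. Up to the symmetry $\sigma$, this leaves the right half of row $1$ and the rows $n\ge2$ with $sn^2<1$. On these we use the continued fractions of Lemma~\ref{chain} with $\alpha=nA$, running away from the diagonal:
\[
\Phi_{j,n}=D_{j,n}+\frac{n^2A^2}{\Phi_{j+1,n}}\quad(j>n),\qquad
\Phi_{j,n}=D_{j,n}+\frac{n^2A^2}{\Phi_{j-1,n}}\quad(j<n,\ n\ge2).
\]
Put $d=D_{2,1}=D_{1,2}=(1+2s)^2/(2s)$. Then $d\ge4$ and $sd\le0.98$.

The right half of row $1$ has a kernel exactly when $D_{1,1}+A^2/\Phi_{2,1}=0$, that is, when
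\[
A^2=\frac{s^2\,\Phi_{2,1}}{1-s}.
\]
The right side is positive at $A=0$. At $A=1/2$ we have $\Phi_{2,1}\le d+1/16$, so it is at most $(0.196+0.0025)/0.8<1/4$. Hence there is a root $A_0\in(0,1/2)$, which we fix. From $\Phi_{2,1}\le d+A_0^2/4$ we get
\begin{equation}\label{A0}
A_0^2\le\frac{s^2d}{1-2s}.
\end{equation}
The kernel of this block is spanned by the sequence $p$ whose entries $p_j$ at the sites $(j,1)$ are
\begin{equation}\label{pj}
p_1=1,\qquad p_{j+1}=A_0p_j/\Phi_{j+1,1},\qquad\text{so that}\quad 0<p_{j+1}\le p_j/8 .
\end{equation}

Next let $n\ge2$ and $sn^2<1$. By \eqref{A0}, $nA_0<2$. Row $n$ has a kernel only if
\[
\Sigma_n:=D_{n,n}+n^2A_0^2\big(\Phi_{n-1,n}^{-1}+\Phi_{n+1,n}^{-1}\big)
\]
vanishes. We have
\[
\Phi_{n\pm1,n}^{-1}\le D_{n\pm1,n}^{-1}\le\frac{sn(n\pm1)}{(1+2s)^2},
\]
and the two bounds add up to $n^2/d$. Together with \eqref{A0}, this gives
\begin{equation}\label{Sigma}
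D_{n,n}<\Sigma_n\le-\frac{s^2n^4}{1-sn^2}+\frac{s^2n^4}{1-2s}<0 .
\end{equation}
So $\ker L_{a^0}$ is spanned by $p$ and $\sigma p$.

Suppose that $(L_{a^0}+\mu M)q=0$ with $q\ne0$ and $\mu\in i\R$. Pairing with $q$ and taking real parts gives $\sum D|q|^2=0$. Therefore
\[
\sum TM|q|^2=-\sum\big(N+(1-T)M\big)|q|^2<0,
\]
because $M>0$ at the sites where $j+n$ is odd. Pairing with $Tq$ and taking imaginary parts now gives $\mu=0$. The choice $q=p$ shows that $\langle Tp,Mp\rangle<0$. Thus Lemma~\ref{split} applies. The operator $\GG$ preserves the blocks, and it equals $L_{a^0}^{-1}$ on those which do not carry $p$ or $\sigma p$.

\step{Step 2. The neutral curve}
The operator $V$ changes the parity of $n$, so $h$ and $\tau$ are even in $B$. The coefficients of $A-A_0$ and $B^2$ in the Taylor series of $h$ are
\[
h_1=\langle Tp,Up\rangle=2\sum_{j\ge1}(-1)^{j+1}p_jp_{j+1},\qquad h_2=-\langle Tp,V\GG Vp\rangle .
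\]
We claim that
\begin{equation}\label{h12}
0<h_1<2A_0h_2 .
\end{equation}
By \eqref{pj}, $0<h_1<2p_2\le2A_0/d$. It is therefore enough to show that $h_2>1/d$.

Put $\alpha=2A_0<1$. Let $f_j=jp_j$ for $j\ge1$ and $f_j=0$ for $j\le0$. Then $f_{j+1}\le f_j/4$ for $j\ge1$. The sequence $Vp$ equals $f_j$ at $(j,2)$ and $-f_j$ at $(j,0)\in Z$. Let $g$ be the restriction of $\GG Vp$ to row $2$, so that
\[
D_{j,2}\,g_j+\alpha(g_{j+1}-g_{j-1})=f_j,\qquad j\in\Z .
\]
Since $j^2/D_{j,0}=1-j^{-2}$, we find
\begin{equation}\label{h2}
h_2=\sum_{j\ge2}(-1)^{j+1}(1-j^{-2})p_j^2+\sum_{j\ge1}(-1)^{j+1}f_jg_j .
\end{equation}
Abbreviate $\Phi_j=\Phi_{j,2}$, and apply Lemma~\ref{chain} on both sides of $j=2$. This gives
\begin{equation}\label{g}
g_j=\frac{\tilde f_j+\alpha g_{j-1}}{\Phi_j}\ \ (j\ge3),\qquad g_1=\frac{1-\alpha g_2}{\Phi_1},\qquad g_j=-\frac{\alpha g_{j+1}}{\Phi_j}\ \ (j\le0),
\end{equation}
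with $0<\tilde f_j\le f_j$. The equation at $j=2$ becomes
\begin{equation}\label{g2}
\Sigma_2\,g_2=F:=f_2+\frac\alpha{\Phi_1}-\frac{\alpha\tilde f_3}{\Phi_3}.
\end{equation}
Insert $f_j=\tilde f_j+\alpha\tilde f_{j+1}/\Phi_{j+1}$ for $j\ge3$ in the second sum of \eqref{h2}, shift the index, and use \eqref{g} and \eqref{g2}. The result is
\begin{equation}\label{form}
\sum_{j\ge1}(-1)^{j+1}f_jg_j=\frac1{\Phi_1}-\frac{F^2}{\Sigma_2}+\sum_{j\ge3}(-1)^{j+1}\frac{\tilde f_j^{\,2}}{\Phi_j}.
\end{equation}

Let $\delta=\alpha/d$. We have $d\le\Phi_{2,1}\le d+\frac1{16}$. Since $D_{0,2}=\frac{16}3$, we also have $d\le\Phi_1\le d+\frac3{16}\alpha^2$. Hence both $f_2=\alpha/\Phi_{2,1}$ and $\alpha/\Phi_1$ lie in $[0.9\,\delta,\delta]$, and
\[
F\ge1.8\,\delta-\frac{\delta}{16}>\frac32\,\delta,\qquad \frac1{\Phi_1}\ge\frac1d-\frac3{16}\delta^2 .
\]
By \eqref{Sigma}, $0<-\Sigma_2<16s^2/(1-4s)\le16/5$. Thus $-F^2/\Sigma_2\ge\frac{45}{64}\delta^2$. The last sum in \eqref{form} is at least $-\frac14\sum_{j\ge4}f_j^2\ge-\delta^2/960$. The first sum in \eqref{h2} is at least $-\frac34p_2^2\ge-\frac3{16}\delta^2$. Altogether
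\[
h_2\ge\frac1d+\Big(\frac{45}{64}-\frac38-\frac1{960}\Big)\delta^2>\frac1d,
\]
which proves \eqref{h12}.

\step{Step 3. Separation of the even and odd eigenvalues}
We show that
\begin{equation}\label{tau4}
\tau=B^4\big(\tau_4+O(|a-a^0|)\big),\qquad \tau_4<0 .
\end{equation}
A term of $\mathcal S$ contributes to $\tau$ only if it connects the right half of row $1$ to the left half of row $-1$. The operators $U$ and $\GG$ preserve the blocks, while $V$ preserves $j$ and changes $n$ by one. So the sign of $j$ can change only in a row with $|n|\ge2$, and at least four factors $V$ are needed.

With exactly four, the rows visited are $1,2,1,0,-1$ or $1,0,-1,-2,-1$. The two routes are exchanged by transposition combined with $\sigma$, since $TV$ and $\GG T$ are symmetric. They therefore contribute equally to
\[
\tau_4=-\langle T\sigma p,V(\GG V)^3p\rangle .
\]

We follow the first route. The first application of $\GG V$ produces $g$ on row $2$. By \eqref{g2} we have $g_2<0$, and so $g_1>0$. By \eqref{g}, $g_{-i}=(-1)^{i+1}\bar g_i$ for $i\ge0$, with $0<\bar g_{i+1}\le\bar g_i/4$.

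After the second application only the left half of row $1$ matters. Write the entry at $(-i,1)$ as $(-1)^{i+1}y_i$. Then
\[
D_{-i,1}\,y_i+A_0(y_{i+1}-y_{i-1})=i\,\bar g_i\quad(i\ge1),\qquad y_0=0 .
\]
The right side is positive and decreasing, so $y_i>0$ by Lemma~\ref{chain}.

The third application gives $(-1)^{i+1}iy_i/D_{i,0}$ at $(-i,0)$, for $i\ge2$. The last factor $V$ gives $(-1)^{i+1}(1-i^{-2})y_i$ at $(-i,-1)$. Hence
\[
\tau_4=-2\sum_{i\ge2}(1-i^{-2})\,p_iy_i<0 .
\]

\step{Step 4. The sign of $c$}
Since $h_1>0$, the equation $h=\tau$ defines an analytic curve $A=A_0+O(B^2)$. We let $B\searrow0$ along it. By \eqref{tau4} and \eqref{cform}, $\mu_+$ is negative and of exact order $B^4$. Moreover
\[
\partial_\vartheta(h-\tau)=(2A_0h_2-h_1)B+O(B^3).
\]
From $p^\pm=p\pm\sigma p+O(B)$ in $H^2$ and \eqref{vdef} we get
\[
v_1=-\frac B{A_0}\big(1+O(B)\big),\qquad v_2=\frac{A_0}B\big(1+O(B)\big).
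\]
The function $v\cdot\nabla\varphi$ has the coefficients $(jv_1+nv_2)p^-_{j,n}$. Since $p$ lives on row $1$, the right side of \eqref{chi} equals $(A_0/B)\,p^++O(1)$ in $\ell^2$. The inverse of $\LL_a$ on even functions has norm $O(1/|\mu_+|)$. Thus
\[
\chi_{1,1}-\chi_{-1,1}=\frac{A_0}{B\mu_+}\big(1+O(B)\big).
\]
Now \eqref{cform} and \eqref{h12} show that $c\to+\infty$. So Proposition~\ref{slow} applies for all small $B>0$.

The ratio $v_1/v_2$ is continuous along the curve, is non-zero, and tends to $0$. We can therefore choose $B$ so that it is irrational. Every tail of the curve $t\mapsto(\gamma_1,\gamma_2)\log t$ is then dense modulo $2\pi\Z^2$, which gives the description of the limit set.
\end{proof}

\begin{corollary}\label{square}
On the square torus, let $K$ lie on a circle centered at the origin and contain two points $k\ne l$ with $k\cdot l\ge\frac9{10}|k|^2$. Then the conclusion of Theorem~\ref{four} holds. This applies to $K=\{\pm(3,2),\pm(2,3)\}$, and to every $K$ which consists of at least $14$ points of such a circle.
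\end{corollary}

\begin{proof}
The assumption says that $s\le1/5$. The integer vectors $k+l$ and $k-l$ are orthogonal, so $4/s-1=|k+l|^2/|k-l|^2$ is the square of a rational number. As $4n^2-1$ is never such a square, $1/s\ne n^2$. Since $N=1$ only on $S$, we also have $K\cap(\Z k+\Z l)=\{\pm k,\pm l\}$. For the two examples, note that $\frac{12}{13}>\frac9{10}$ and $\cos\frac\pi7>\frac9{10}$.
\end{proof}

\begin{corollary}\label{tori}
For a flat torus $\R^2/\Gamma$ and any $\nu>0$, the following are equivalent.
\begin{itemize}
\item[(a)] For every finite symmetric $K$, every solution of \eqref{NS} converges as $t\to\infty$.
\item[(b)] Every non-zero eigenvalue of the Laplacian has multiplicity two.
\item[(c)] $\Gamma$ contains no pair of non-zero orthogonal vectors.
\end{itemize}
\end{corollary}

\begin{proof}
The lattice $\Gamma^*$ is a rotated and rescaled copy of $\Gamma$. Passing from two vectors to their sum and difference exchanges equality of lengths with orthogonality. Hence (b) and (c) are equivalent. By Theorem~\ref{conv}, (b) implies (a).

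Suppose that $e,f\in\Gamma^*$ are non-zero and orthogonal. Take $k=ne+f$, $l=ne-f$ and $K=\{\pm k,\pm l\}$. Then $4/s=n^2r^2+1$, where $r=|e|/|f|$. If $y_n=\sqrt{n^2r^2+1}$ were an integer for all large $n$, then $r=\lim(y_{n+1}-y_n)$ would be a positive integer. This is incompatible with $y_n^2-(nr)^2=1$. So Theorem~\ref{four} applies for some large $n$, and (a) fails.
\end{proof}

\section{Small solutions with six undamped frequencies}

A symmetric set with at most four points is either degenerate or covered by Theorem~\ref{conv}(a). In view of \cite[Theorem 3.1]{EHS}, six is therefore the least number of undamped frequencies for which arbitrarily small solutions can fail to converge.

\begin{theorem}\label{six}
On the square torus let $k=(2,1)$, $l=(1,2)$ and $K=\{\pm k,\pm l,\pm(3,0)\}$. For every $\nu>0$ and every neighborhood of $0$ in $C^\infty$, problem \eqref{NS} has a solution which stays in this neighborhood for all $t\ge0$ and satisfies \eqref{drift} with $c_1c_2\gamma_1\gamma_2\ne0$.
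\end{theorem}

\begin{proof}
We use Section~\ref{secdrift} with $s=2/5$. Since $2k-l=(3,0)$, the undamped sites of $Z$ are $\pm(2,1)$. The operator $\LL_0$ equals $0$ at these sites and $-N$ elsewhere. Let $p$ be the indicator of the site $(2,1)$. Then $\langle Tp,Mp\rangle=-9/4$, so Lemma~\ref{split} applies with $a^0=0$. The operator $\GG$ equals $1/D$ at the damped sites and $0$ at the undamped ones. At the neighbors of $(2,1)$,
\[
D_{1,1}^{-1}=-\tfrac{15}4,\qquad D_{3,1}^{-1}=\tfrac{105}{676},\qquad D_{2,0}^{-1}=\tfrac3{16},\qquad D_{2,2}^{-1}=\tfrac{15}{64}.
\]
With $\ve=|a|$ we obtain
\begin{equation}\label{hsix}
h=-\langle Ep,\GG Ep\rangle+O(\ve^3)=\tfrac{1215}{338}A^2-\tfrac{27}{16}B^2+O(\ve^3).
\end{equation}

\step{Step 1. The sign of $\tau$}
The series for $\tau$ is a sum over nearest-neighbor paths in $Z$ from $(2,1)$ to $(-2,-1)$. A step to the left in row $n$ has weight $An$, and a step upward in column $j$ has weight $Bj$. The opposite steps have the opposite weights. Each intermediate site contributes the value of $\GG$ there.

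A path must meet the column $j=0$ at a site with $|n|\ge2$. The shortest paths thus have eight steps and pass through $(0,2)$ or $(0,-2)$. These two families contribute equally, by reversal and reflection. For these paths the sign $(-1)^7$ in $\mathcal S$ cancels the sign $T=-1$ at the endpoint.

A shortest path through $(0,2)$ first reaches $(1,2)$, by way of $(2,2)$ or $(1,1)$. The two choices together give the factor
\[
AB\big(4D_{2,2}^{-1}+D_{1,1}^{-1}\big)=-\tfrac{45}{16}AB .
\]
The remaining six steps go to the left in rows $n>0$ or downward in columns $j<0$, through sites where $D>0$. They give a positive multiple of $A^3B^3$. Hence
\begin{equation}\label{tausix}
\tau=-C_0A^4B^4+O(\ve^9),\qquad C_0>0 .
\end{equation}

\step{Step 2. The sign of $c$}
By \eqref{hsix} and \eqref{tausix}, every small circle $|a|=\ve$ contains a point with $A,B>0$ and $h=\tau$. At this point $A^2/B^2=\frac{169}{360}+O(\ve)$. Both $\mu_+$ and $\partial_\vartheta(h-\tau)$ are negative there, of exact orders $\ve^8$ and $\ve^2$ respectively.

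The eigenvalue equation at the sites $(\pm1,1)$ gives
\[
p^\pm_{1,1}=\tfrac{15}4A+O(\ve^2),\qquad p^\pm_{-1,1}=O(\ve^2).
\]
Hence $v=\tfrac{15}4\,(-B,\,A^2/B)+O(\ve^2)$, and both components of $v$ are non-zero.

Up to an error $O(\ve)$ in $H^2$, the function $\varphi$ is supported at $\pm(2,1)$. Parallel frequencies do not interact. So $\{R\varphi,\varphi\}=O(\ve)$, and its coefficient at $(2,1)$ is $O(\ve^2)$. The right side of \eqref{chi} is therefore $O(\ve)$, and its spectral projection onto $p^+$ is $\kappa p^+$ with
\[
\kappa=2v_1+v_2+O(\ve^2)=\frac{15}{4B}\,(A^2-2B^2)+O(\ve^2).
\]
This number is negative and of exact order $\ve$. As $\chi=\kappa p^+/\mu_++O(\ve)$, the difference $\chi_{1,1}-\chi_{-1,1}$ is positive and of exact order $\ve^{-6}$.

By \eqref{cform}, $c\to+\infty$ as $\ve\to0$. Proposition~\ref{slow} now gives a solution satisfying \eqref{drift} with $c_1,c_2=O(\ve)$. We take $\ve$ small and start this solution at a sufficiently late time.
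\end{proof}

\begin{remark}
The solutions in Theorems~\ref{four} and~\ref{six} come from special initial data, and they converge modulo translations. We do not know whether convergence modulo translations can fail, or whether the data of non-convergent solutions can fill an open set. We have also not classified the individual sets $K$ for which all solutions converge. For four points on a circle, our results leave open the angles between $\arccos\frac9{10}\approx26^\circ$ and $60^\circ$.
\end{remark}

\end{document}
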